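\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\Psi^{\mathrm{comp}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of propagation through trapped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datchev and Vasy on semiclassical propagation through an isolated invariant set of the bicharacteristic flow. We compare one microlocal cutoff with its conjugate by the propagator at one fixed time, so that no escape function and no induction on the order of the estimate are needed. Nontrapping resolvent estimates away from the trapped set follow.
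\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a direct proof of the following principle: a wave cannot come out of a trapped set much larger than it went in, however large it may be on the trapped set itself. For example, on the catenoid the geodesic around the neck is trapped, and the cutoff resolvent of $h^2\Delta_g-1$ is bounded by $Ch^{-1}\log(1/h)$ \cite{Chr07,Chr08}. The principle says that the logarithm disappears when both cutoffs avoid the neck. It was proved in a general microlocal form by Datchev and Vasy \cite{DV}.

To state its consequence for resolvents, let $(X,g)$ be a complete Riemannian manifold and let $P=h^2\Delta_g+V_0-1$, with $V_0$ smooth, real and bounded. Let $p$ be the principal symbol of $P$, fix a compact set $I\subset\R$, and consider bicharacteristics in $\Sigma=p^{-1}(I)$. Assume that the trapped set $\tilde\Gamma$, the union of the precompact bicharacteristics, is compact. Assume also, as is implicit in \cite[\S5.1]{DV}, that a backward bicharacteristic which is not precompact tends to infinity; its points are then called \emph{backward nontrapped}. Finally, assume that for $\lambda$ in some subset of $\{\re\lambda\in I,\ \im\lambda\ge-\Oh(h^\infty)\}$ the resolvent $R_h(\lambda)=(P-\lambda)^{-1}$ is polynomially bounded between any two cutoffs in $C_0^\infty(X)$, and is \emph{semiclassically outgoing}: if $f$ is compactly supported and $\Oh(1)$, then $R_h(\lambda)f$ is $\Oh(h^{-1})$ at backward nontrapped points. (See \S\ref{s:def} for terminology.)

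\begin{thm}[{cf. \cite[Theorem 1.1]{DV}}]\label{t:res}
Let $a,b\in C_0^\infty(T^*X)$. Suppose that $\supp a$ misses $\tilde\Gamma$, and that $\supp b$ misses each component of $\tilde\Gamma$ which meets the closure of the backward flowout of $\supp a$. Then, uniformly for $\lambda$ as above,
\[
\|\Op(a)R_h(\lambda)\Op(b)\|_{L^2\to L^2}\le Ch^{-1}.
\]
\end{thm}

The main theorem behind this estimate is local and more general. Let $X$ be any manifold, and let $P\in\Psi^{m,0}(X)$ be self-adjoint with principal symbol $p$. Put $\Sigma=p^{-1}(I)$ as before, and let $\Gamma\subset\Sigma$ be compact and invariant under the flow. Write $\Gamma_+$ for the set of points of $\Sigma$ whose backward bicharacteristic tends to $\Gamma$, and $\Gamma_-$ for the set of those whose forward bicharacteristic does. Let $V$ and $W$ be open sets with $\Gamma\subset V$, $\overline V\subset W$ and $\overline W$ compact. We make the isolation assumption of \cite{DV}, which can be written as follows:
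\begin{equation}\label{e:dyn}
\text{for }\rho\in\Sigma,\qquad \gamma_\rho^-\subset\overline V\ \Longrightarrow\ \rho\in\Gamma_+,\qquad \gamma_\rho^+\subset\overline V\ \Longrightarrow\ \rho\in\Gamma_-.
\end{equation}
Here $\gamma_\rho^-$ and $\gamma_\rho^+$ are the backward and forward bicharacteristics from $\rho$. Let $\Hc$ be the union of the complete bicharacteristics contained in $\overline V\setminus\Gamma$. By \eqref{e:dyn} these are homoclinic to $\Gamma$; typically there are none.

\begin{thm}\label{t:main}
Let $u$ and $f$ be polynomially bounded, with
\[
(P-\lambda)u=f,\qquad \re\lambda\in I,\qquad \im\lambda\ge-\Oh(h^\infty).
\]
Assume that $f$ is $\Oh(1)$ on $W$, that $\WF_h(f)\cap\overline V=\emptyset$, and that $u$ is $\Oh(h^{-1})$ on $W\cap\Gamma_-\setminus\overline V$ and on $\Hc$. Then $u$ is $\Oh(h^{-1})$ at every $\rho\in\Gamma_+\setminus\Gamma$ such that $f$ is $\Oh(1)$ on $\gamma_\rho^-$.
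\end{thm}

This is \cite[Theorem 1.3]{DV}, with two conditions made explicit. In that statement $\Hc$ does not appear and the conclusion is asserted on $W\cap\Gamma_+\setminus\Gamma$, but the proof relies on both conditions. First, \cite[Lemma 4.3]{DV} takes the last exit time of an outgoing bicharacteristic from a neighborhood of $\Gamma$ to be finite, which excludes homoclinic bicharacteristics. We allow them, and ask only for the bound on $\Hc$, which is necessary because $\Hc\subset W\cap\Gamma_+\setminus\Gamma$. Second, the estimate is carried away from $\Gamma$ by propagation of singularities, which requires $f$ to be $\Oh(1)$ along the way. For $\rho\in W$ this is automatic unless $\gamma_\rho^-$ leaves $W$ and returns. Both conditions hold in the setting of Theorem~\ref{t:res}, and we show in \S\ref{s:ex} that the theorem is false if either is dropped.

Lossless estimates with cutoffs far from the trapped set are due to Burq \cite{Bur02} and to Cardoso and Vodev \cite{CaVo02}, who need no a priori polynomial bound. The proof in \cite{DV}, which is used again in \cite{DV2}, is a positive commutator argument. An escape function is assembled from flow boxes along $\Gamma_+$, in such a way that it and minus its derivative along the flow have smooth square roots there. The resulting estimate gains only $h^{1/2}$, so it is iterated with a nested sequence of escape functions. For normally hyperbolic trapping, Hintz and Vasy \cite{HiVa14} obtain sharper estimates from an explicit commutant. Estimates away from trapping for Helmholtz problems with boundary are given by Averseng, Galkowski and Spence \cite[Appendix C]{AGS}.

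Our proof is modeled on the observation behind Poincar\'e recurrence: if a flow $\varphi_t$ preserves a finite measure and $\varphi_{-T}(L)\subset L$, then $L\setminus\varphi_{-T}(L)$ has measure zero, whatever the measure of $L$. We replace $L$ by a cutoff $A$ with $0\le A\le\Id$, and $\varphi_{-T}(L)$ by the conjugate $B$ of $A$ under the propagator. Then $\|Au\|\le\|Bu\|+\Oh(h^\infty)$, and $B^2+(\Id-B)^2\le\Id$. The second inequality is exact. It leaves none of the $\Oh(h)$ error that comes from quantizing an inequality between symbols, and this is why there is nothing to iterate.

Several ingredients are borrowed. The idea of using an operator which is microlocally the identity near $\Gamma$, so that the unknown part of $u$ cancels, is from \cite{DV}. Moving microlocal estimates with the propagator is standard; see \cite{BuZw04} for its use near a hyperbolic orbit. Comparing a cutoff with its translate under the flow is a familiar step in constructions of escape functions, as in \cite{FaSj11}, and our compactness argument is of the kind used in Conley's theory of isolated invariant sets \cite{Con78}. No result of these papers is used below.

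The paper is organized as follows. In \S\ref{s:def} we fix notation and state the textbook facts we need. In \S\ref{s:lem} we prove two lemmas which do not involve trapping, and in \S\ref{s:proof} we prove Theorem~\ref{t:main}. In \S\ref{s:app} we deduce Theorem~\ref{t:res}, and \S\ref{s:ex} contains the two examples.

\section{Definitions and notation}\label{s:def}

We refer to \cite{Zwo12} for the semiclassical calculus. Throughout, $h$ is sufficiently small.

\begin{itemize}
\item $\|\cdot\|$ and $\la\cdot,\cdot\ra$ are the norm and inner product of $L^2(X)$, for a fixed smooth density. A family of distributions $u$ is \emph{polynomially bounded} if for each $\chi\in C_0^\infty(X)$ there is $N$ with $\|\chi u\|_{H_h^{-N}}=\Oh(h^{-N})$.

\item $\Psi^{m,0}(X)$ is the class of properly supported semiclassical pseudodifferential operators of order $m$, and $\WF_h'A$ is the microsupport of $A$. We write $A\in\Pc$ if $\WF_h'A$ is a compact subset of $T^*X$ and the Schwartz kernel of $A$ is compactly supported. We have $\WF'_h(AB)\subset\WF_h'A\cap\WF_h'B$.

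\item The symbol $p$ is real and independent of $h$, and $\varphi_t=\exp(tH_p)$. A \emph{bicharacteristic} is an integral curve of $H_p$ in $\Sigma$, and $\gamma_\rho^\pm=\{\varphi_t(\rho):\pm t\ge0\}$. The flow need not be complete: a condition on $\varphi_t(\rho)$ includes the condition that it is defined.

\item For $k\in\R\cup\{\infty\}$, a polynomially bounded $u$ is $\Oh(h^k)$ \emph{at} $\rho\in T^*X$ if $\|Au\|=\Oh(h^k)$ for some $A\in\Pc$ elliptic at $\rho$. It is $\Oh(h^k)$ \emph{on} a set if this holds at each of its points. The set of such $\rho$ is open, and for $k=\infty$ its complement is $\WF_h(u)$.

\item The elliptic parametrix shows that, for $E\in\Pc$,
\begin{equation}\label{e:ell}
u\text{ is }\Oh(h^k)\text{ on }\WF_h'E\quad\Longrightarrow\quad \|Eu\|=\Oh(h^k),\quad \la Eu,u\ra=\Oh(h^{2k}).
\end{equation}
(For the second bound write $\la Eu,u\ra=\la Eu,Gu\ra+\Oh(h^\infty)$, where $G\in\Pc$ is microlocally the identity near $\WF_h'E$ and has slightly larger microsupport.) It also gives \emph{elliptic regularity}: if $\re\lambda\in I$, $\rho\notin\Sigma$, and $(P-\lambda)u$ is $\Oh(1)$ at $\rho$, then so is $u$.

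\item \emph{Egorov's theorem} \cite[\S11.1]{Zwo12}. Let $\tilde P\in\Pc$ be self-adjoint with principal symbol $\tilde p$ independent of $h$, and let $U(t)=e^{-it\tilde P/h}$. If $A\in\Pc$, then, uniformly for bounded $t$,
\begin{equation}\label{e:egorov}
A(t):=U(-t)AU(t)\in\Pc,\qquad \WF_h'A(t)\subset\exp(-tH_{\tilde p})(\WF_h'A).
\end{equation}
The inclusion holds because each term in the symbol of $A(t)$ solves a transport equation along $H_{\tilde p}$. Since $U(t)-\Id$ has a smooth compactly supported kernel, $U(t)$ acts on distributions.
\end{itemize}

\section{Cutoffs and propagation for finite time}\label{s:lem}

The first lemma provides cutoffs which lie exactly between $0$ and $\Id$.

\begin{lem}\label{l:cut}
Let $Z\subset O\subset T^*X$, with $Z$ compact and $O$ open. There is a self-adjoint $A\in\Pc$ such that
\[
0\le A\le\Id,\qquad \WF_h'A\subset O,\qquad \WF_h'(\Id-A)\cap Z=\emptyset.
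\]
\end{lem}

\begin{proof}
Take a self-adjoint $A_0\in\Pc$ with the two microsupport properties and with principal symbol valued in $[0,1]$. By the easy G\aa rding inequality \cite[\S4.7]{Zwo12}, its spectrum lies in $[-1/2,3/2]$. Put $A=A_0^2(3-2A_0)$. Then $\Id-A=(\Id-A_0)^2(\Id+2A_0)$, and all three properties can be read off from these two factorizations.
\end{proof}

The second lemma is Duhamel's formula. What matters is that the coefficient of $\|Bu\|$ is $1$.

\begin{lem}\label{l:duh}
Let $u$ and $f=(P-\lambda)u$ be polynomially bounded, with $\im\lambda\ge-\Oh(h^\infty)$. Let $A\in\Pc$, $T\ge0$ and $k\in\{0,\infty\}$, and suppose that $f$ is $\Oh(h^k)$ on $F=\bigcup_{0\le t\le T}\varphi_{-t}(\WF_h'A)$. Then there is $B\in\Pc$, unitarily equivalent to $A$, such that
\[
\WF_h'B\subset\varphi_{-T}(\WF_h'A),\qquad \|Au\|\le\|Bu\|+\Oh(h^{k-1}).
\]
\end{lem}

\begin{proof}
Let $\tilde P=G^*PG$, where $G\in\Pc$ quantizes a cutoff equal to $1$ near $F$, so that $\WF_h'(\tilde P-P)\cap F=\emptyset$. Define $U(t)$ and $A(t)$ as in \eqref{e:egorov}, and put $B=A(T)$. Integrating the derivative of $e^{it\lambda/h}AU(t)u$ over $[0,T]$ gives
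\[
Au=e^{iT\lambda/h}U(T)Bu+\frac ih\int_0^Te^{it\lambda/h}U(t)A(t)(\tilde P-\lambda)u\,dt.
\]
For $0\le t\le T$ we have $\WF_h'A(t)\subset\varphi_{-t}(\WF_h'A)\subset F$, and hence, uniformly in $t$,
\[
A(t)(\tilde P-\lambda)u=A(t)f+\Oh(h^\infty)=\Oh(h^k).
\]
Since $U(t)$ is unitary and $|e^{it\lambda/h}|\le1+\Oh(h^\infty)$, the estimate follows.
\end{proof}

Taking $k=0$ and $A$ elliptic at $\rho$ with small microsupport, we recover the usual \emph{propagation of singularities}: if $u$ is $\Oh(h^{-1})$ at $\varphi_{-T}(\rho)$, and $f$ is $\Oh(1)$ on the segment from $\varphi_{-T}(\rho)$ to $\rho$, then $u$ is $\Oh(h^{-1})$ at $\rho$.

\section{Propagation through the trapped set}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $S$ be the closed set of points at which $u$ is not $\Oh(h^{-1})$. Then $S\cap W\subset\Sigma$ by elliptic regularity. By propagation of singularities, a backward bicharacteristic from a point of $S$ remains in $S$ as long as $f$ is $\Oh(1)$ on it, and in particular as long as it remains in $W$.

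Suppose that the conclusion fails at $\rho$, so that $\rho\in S\cap\Gamma_+\setminus\Gamma$. Replacing $\rho$ by an earlier point of its bicharacteristic, we may assume that $\gamma_\rho^-\subset V$.

\smallskip
\noindent\emph{Step 1: the choice of time.} Consider the decreasing family of compact sets
\[
S_T=\{\alpha\in S:\ \varphi_t(\alpha)\in\overline V\text{ for }0\le t\le T\},\qquad T\ge0.
\]
Their intersection is contained in $\Gamma$. Indeed, a point $\alpha$ of the intersection lies in $\Gamma_-$ by \eqref{e:dyn}. If $\gamma_\alpha^-$ left $\overline V$, it would reach a point of $S$ in $W\cap\Gamma_-\setminus\overline V$, contrary to hypothesis. So $\alpha\in\Gamma\cup\Hc$, and $S$ misses $\Hc$. By compactness we can therefore fix $T$ with
\begin{equation}\label{e:T}
S_T\subset V\setminus\{\rho\}.
\end{equation}
A backward bicharacteristic from $S_T$ never leaves $V$. For as long as it remains in $\overline V$ it remains in $S$, hence in $S_T$, and so by \eqref{e:T} it cannot reach $\partial V$.

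\smallskip
\noindent\emph{Step 2: the choice of cutoff.} By Step 1 the compact set $Z=S_T\cup\{\rho\}$ is contained in the open set
\[
O=\{\alpha\in T^*X:\ \varphi_{-t}(\alpha)\in V\text{ for }0\le t\le T\}.
\]
Let $A$ be given by Lemma~\ref{l:cut}. Since $f$ is $\Oh(h^\infty)$ on $V$, Lemma~\ref{l:duh} with $k=\infty$ gives $B\in\Pc$ with $0\le B\le\Id$ and, because $\|Bu\|$ is polynomially bounded,
\begin{equation}\label{e:mass}
\|Au\|^2\le\|Bu\|^2+\Oh(h^\infty).
\end{equation}
Moreover $\WF_h'B\subset\varphi_{-T}(O)$, so $S\cap\WF_h'B\subset S_T$. As $\WF_h'(\Id-A)$ misses $S_T$, and $\rho\in S\setminus S_T$, we obtain
\begin{equation}\label{e:wf}
S\cap\WF_h'B\cap\WF_h'(\Id-A)=\emptyset,\qquad \rho\notin\WF_h'B.
\end{equation}

\smallskip
\noindent\emph{Step 3: the estimate.} From $0\le B\le\Id$ we get $(\Id-B)^2\le\Id-B^2$. Applying this to $Au$ and using \eqref{e:mass}, we find
\[
\|(\Id-B)Au\|^2\le\|Au\|^2-\|BAu\|^2\le\la Eu,u\ra+\Oh(h^\infty),
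\]
where
\[
E=B^2-AB^2A=(\Id-A)B^2+AB^2(\Id-A).
\]
By \eqref{e:wf}, $\WF_h'E$ misses $S$, so $\la Eu,u\ra=\Oh(h^{-2})$ by \eqref{e:ell}. Hence $\|(\Id-B)Au\|=\Oh(h^{-1})$. But $(\Id-B)A$ is microlocally the identity near $\rho$, since $\rho\in Z$ and $\rho\notin\WF_h'B$. This contradicts $\rho\in S$.
\end{proof}

\begin{rem}
The hypothesis $\WF_h(f)\cap\overline V=\emptyset$ was used only for \eqref{e:mass}. Suppose instead that $u$ is $\Oh(M(h)h^{-1})$ on $W$, where $M(h)\ge1$. Lemma~\ref{l:duh} with $k=0$ then gives \eqref{e:mass} with error $\Oh(M(h)h^{-2})$. Step 3 shows that $u$ is $\Oh(\sqrt{M(h)}\,h^{-1})$ at $\rho$, and Lemma~\ref{l:duh} carries this bound forward. This proves \cite[Theorem 4]{DV2}, subject to the same two conditions as Theorem~\ref{t:main}.
\end{rem}

\section{Application to resolvent estimates}\label{s:app}

\begin{proof}[Proof of Theorem~\ref{t:res}]
For each $h$, choose $\lambda$ and a unit vector $v$ for which $\|\Op(a)R_h(\lambda)\Op(b)v\|$ is at least half its supremum. Put $f=\Op(b)v$ and $u=R_h(\lambda)f$. By \eqref{e:ell} it suffices to show that $u$ is $\Oh(h^{-1})$ at each $\rho\in\supp a$. If $\rho\notin\Sigma$ this is elliptic regularity, and if $\rho$ is backward nontrapped it is the outgoing assumption.

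Otherwise $\gamma_\rho^-$ is precompact. Its limit set is connected, so it lies in one component of $\tilde\Gamma$, and this component misses $\supp b$. A component of a compact metric space is the intersection of the open and closed sets containing it. Hence ours lies in a relatively open and closed set $\Gamma\subset\tilde\Gamma$ which misses $\supp b$. This set is invariant, and $\rho\in\Gamma_+\setminus\Gamma$.

Choose $V$ and $W$ so small that $\overline W\cap\tilde\Gamma=\Gamma$ and $\overline W\cap\supp b=\emptyset$. Then $\Hc=\emptyset$, and \eqref{e:dyn} holds because a half bicharacteristic in $\overline V$ has its limit set in $\overline V\cap\tilde\Gamma=\Gamma$. A point of $W\cap\Gamma_-\setminus\overline V$ is not in $\tilde\Gamma$, although its forward bicharacteristic is precompact. It is therefore backward nontrapped, and $u$ is $\Oh(h^{-1})$ there. Since $f$ is $\Oh(1)$ everywhere, Theorem~\ref{t:main} applies at $\rho$.
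\end{proof}

\section{Homoclinic and returning bicharacteristics}\label{s:ex}

The following examples show that the two conditions discussed after Theorem~\ref{t:main} are needed. They play no role in its proof. In both, $I=\{0\}$ and $\lambda=0$.

\subsection{A homoclinic bicharacteristic}
Let $X=\R/2\pi\Z$ and $w=1-\cos x+h$. Let $\psi\in C^\infty(\R)$ be odd, zero on $[-1,1]$, positive on $(1,\infty)$, and equal to $\xi$ for $\xi\ge2$. Put
\[
P=w^{1/2}hD_x\,w^{1/2}+\psi(hD_x)=w\,hD_x+\frac h{2i}\sin x+\psi(hD_x).
\]
This is self-adjoint, with classically elliptic principal symbol $p=(1-\cos x)\xi+\psi(\xi)$. The set $\Sigma$ consists of the segment of fixed points $\Gamma=\{x=0,\ |\xi|\le1\}$ and the homoclinic bicharacteristic $\{x\ne0,\ \xi=0\}$. Take $V=\{|\xi|<2\}$ and $W=\{|\xi|<3\}$. Then $\Gamma_\pm=\Sigma\subset V$, so \eqref{e:dyn} holds and $W\cap\Gamma_-\setminus\overline V$ is empty.

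Let $u=h^{-2}w^{-1/2}$, so that $f=\psi(hD_x)u$. Since $|w'|\le Cw^{1/2}$ and $w\ge h$, we have $|\partial_x^ju|\le C_jh^{-(5+j)/2}$. Hence for every $j\ge1$,
\[
\|f\|\le C_j\|(hD_x)^ju\|=\Oh(h^{(j-5)/2}).
\]
Thus $f=\Oh(h^\infty)$, but $u$ is not $\Oh(h^{-1})$ at $(\pi,0)\in W\cap\Gamma_+\setminus\Gamma$.

\subsection{A bicharacteristic which returns to $W$}
Let $X=\R$, $P=-h^2\partial_x^2-x^2$ and $\Gamma=\{(0,0)\}$, so that $\Gamma_\pm=\{\xi=\pm x\}$. Let $V$ be the unit disk, and let $W$ be the union of the disk of radius $2$ about $(0,0)$ and the disk of radius $1$ about $(6,6)$. Then \eqref{e:dyn} holds and $\Hc=\emptyset$. Take $\chi\in C_0^\infty((3,9))$ equal to $1$ on $[4,8]$, and put
\[
u=h^{-2}\chi(x)\,x^{-1/2}e^{ix^2/2h}.
\]
Both $u$ and $f$ vanish for $x<3$, and $f=-(x^{-1/2})''e^{ix^2/2h}$ for $4<x<8$. So all the hypotheses of Theorem~\ref{t:main} hold, but $u$ is not $\Oh(h^{-1})$ at $(6,6)\in W\cap\Gamma_+\setminus\Gamma$.

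\begin{thebibliography}{DaVa12b}

\bibitem[AGS25]{AGS} Martin Averseng, Jeffrey Galkowski and Euan A. Spence. Non-uniform finite-element meshes defined by ray dynamics for Helmholtz problems. Preprint, arXiv:2506.15630, 2025.

\bibitem[Bur02]{Bur02} Nicolas Burq. Lower bounds for shape resonances widths of long range Schr\"odinger operators. \textit{Amer. J. Math.} 124(4):677--735, 2002.

\bibitem[BuZw04]{BuZw04} Nicolas Burq and Maciej Zworski. Geometric control in the presence of a black box. \textit{J. Amer. Math. Soc.} 17(2):443--471, 2004.

\bibitem[CaVo02]{CaVo02} Fernando Cardoso and Georgi Vodev. Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II. \textit{Ann. Henri Poincar\'e} 3(4):673--691, 2002.

\bibitem[Chr07]{Chr07} Hans Christianson. Semiclassical non-concentration near hyperbolic orbits. \textit{J. Funct. Anal.} 246(2):145--195, 2007.

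\bibitem[Chr08]{Chr08} Hans Christianson. Dispersive estimates for manifolds with one trapped orbit. \textit{Comm. Partial Differential Equations} 33(7):1147--1174, 2008.

\bibitem[Con78]{Con78} Charles Conley. \textit{Isolated invariant sets and the Morse index.} CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem[DaVa12a]{DV} Kiril Datchev and Andr\'as Vasy. Propagation through trapped sets and semiclassical resolvent estimates. \textit{Ann. Inst. Fourier} 62(6):2347--2377, 2012. arXiv:1010.2190.

\bibitem[DaVa12b]{DV2} Kiril Datchev and Andr\'as Vasy. Semiclassical resolvent estimates at trapped sets. \textit{Ann. Inst. Fourier} 62(6):2379--2384, 2012. arXiv:1206.0768.

\bibitem[FaSj11]{FaSj11} Fr\'ed\'eric Faure and Johannes Sj\"ostrand. Upper bound on the density of Ruelle resonances for Anosov flows. \textit{Comm. Math. Phys.} 308(2):325--364, 2011.

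\bibitem[HiVa14]{HiVa14} Peter Hintz and Andr\'as Vasy. Non-trapping estimates near normally hyperbolic trapping. \textit{Math. Res. Lett.} 21(6):1277--1304, 2014.

\bibitem[Zwo12]{Zwo12} Maciej Zworski. \textit{Semiclassical analysis.} Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
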